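\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nbe}{\mathtt{ne}}
\newcommand{\ent}{\mathtt{h}}
\newcommand{\rent}{\overline{\mathtt{h}}}
\newcommand{\br}{\mathtt{br}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CCA}{\mathrm{CCA}}
\newcommand{\GHM}{\mathrm{GHM}}

\title{Activity of 3-color excitable media on infinite trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the vertices of an infinite tree independently with three colors, and run the cyclic cellular automaton or the Greenberg--Hastings model. Gravner, Lyu and Sivakoff characterized the trees on which vertices are excited at a positive rate, bounded this rate on every tree, and computed it on trees of regular growth. We give a short, self-contained proof of all parts of their theorem. One height function solves both automata and shows that their rates differ by a factor of exactly three. One second moment estimate then gives all the lower bounds. The proof uses no particle system, no large deviations principle and no percolation theorem.
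\end{abstract}

\section{Introduction}

In an excitable medium, a unit that fires can trigger its neighbors, so that activity travels in waves. Two standard discrete models are the Greenberg--Hastings model (GHM) \cite{GH} and the cyclic cellular automaton (CCA) \cite{BG}. With three colors, each is a sequence of colorings $X_t:V\to\ZZ_3$ of a graph $(V,E)$. At every step a vertex $x$ either keeps its color or \emph{advances}, meaning that $X_{t+1}(x)=X_t(x)+1$. The rules are
\begin{align*}
(\CCA)\quad & x \text{ advances iff it has a neighbor of color } X_t(x)+1;\\
(\GHM)\quad & x \text{ advances iff it has a neighbor of color } X_t(x)+1, \text{ or } X_t(x)\neq 0.
\end{align*}

On $\ZZ$, Fisch \cite{Fisch} and Durrett and Steif \cite{DS} analyzed these models by comparison with a random walk. Gravner, Lyu and Sivakoff \cite{GLS} treated general graphs. They showed that excitations are counted by a process of integer ranks in which each vertex copies the largest rank it sees; a one-dimensional precursor appears in \cite{BF}. Their main theorem \cite[Theorem 7]{GLS} concerns infinite trees, where the rate of excitation is the speed of a tree-indexed walk with dependent increments. For independent increments, such speeds had been studied by Lyons and Pemantle \cite{LP} and by Benjamini and Peres \cite{BP}. Later work on regular trees deals with higher excitation thresholds \cite{BS} and with speeds of invariant processes \cite{GGH}.

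The proof in \cite{GLS} has several separate components. The rank process is justified through a system of branching, annihilating and coalescing particles. The speed estimates rest on the large deviations principle for Markov chains. One lower bound uses a block construction and Lyons' theorem on quasi-Bernoulli percolation \cite{Lyons89}, another adapts an argument from \cite{BP}, and sharpness is quoted from \cite{BP}.

In this paper we replace these components by two short arguments. First, in both models a vertex that is one step behind a neighbor must advance. Hence an integer lift of the coloring remains Lipschitz, and the ranks of both models are obtained from it by rounding. This also reduces GHM to CCA. Second, we tilt the law of the colors along a path, starting at some level $m$, and compute a second moment at a later level $n$. The two lower bounds are the cases $m=0$ and $m\sim n/r$. Beyond calculus and elementary inequalities, we use only Perron's theorem for a positive $3\times3$ matrix, the Borel--Cantelli lemma and Kolmogorov's zero-one law.

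The tools have well-known sources. The rank process is that of \cite{GLS}. Weighted second moments on general trees go back to Lyons \cite{Lyons89,Lyons90}. Our weights are those of Biggins' martingale \cite{Biggins}, and conditioning on one tilted path is the idea of \cite{Lyons97}. The use of disjoint paths between levels $m$ and $rm$ comes from \cite{BP}, and our extremal tree is a variant of the exploding tree given there. What we add is the common height function and the derivation of all the lower bounds from one estimate on a finite tree.

\section{Statements of results}

We follow the terminology of \cite{GLS}. A vertex is \emph{excited} at time $t$ if it advances at that time (CCA), or advances from color $0$ (GHM). Let $\nbe_t(x)$ count the times $s<t$ at which $x$ is excited. The \emph{activity} is $\alpha=\limsup_t \nbe_t(x)/t$, and $X_t$ \emph{synchronizes weakly} if $\alpha=0$.

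For CCA, put $B=1$ and let $g(i,j)\in\{-1,0,1\}$ be congruent to $j-i$ modulo $3$. For GHM, put $B=1/3$, $g(0,1)=1$, $g(1,0)=-1$, and $g=0$ on all other pairs. In both models,
\begin{equation}\label{excited}
x \text{ is excited at time } t \iff g(X_t(x),X_t(y))=1 \text{ for some neighbor } y \text{ of } x.
\end{equation}

Let $\Gamma=(V,E)$ be a tree with root $o$ and graph distance $d$. For a vertex $\sigma$ at level $|\sigma|=n$, write $o=\sigma_0,\sigma_1,\dots,\sigma_n=\sigma$ for its ancestors. Every vertex counts as its own ancestor and descendant. The \emph{$\Gamma$-indexed walk} is
\[
S_\sigma=\sum_{k=1}^{|\sigma|} g(X_0(\sigma_{k-1}),X_0(\sigma_k)).
\]
A \emph{height function} for a coloring $X$ is a map $H:V\to\ZZ$ that is congruent to $X$ modulo $3$ and changes by at most $1$ across each edge. On a tree one always exists, since we may define it outward from the root.

\begin{lemma}\label{key}
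Let $X_0$ be any $3$-coloring of a rooted tree, with height function $H$. Then in both models
\[
\nbe_t(x)=\max_{d(x,y)\le t}\lceil BH(y)\rceil-\lceil BH(x)\rceil
\qquad\text{and}\qquad
S_\sigma=\lceil BH(\sigma)\rceil-\lceil BH(o)\rceil .
\]
\end{lemma}

From now on $\Gamma$ is infinite and locally finite, and the \emph{cloud speed} is
\[
v_c=\limsup_{n\to\infty}\frac1n\max_{|\sigma|=n}S_\sigma .
\]
The $t$-ball about $x$ lies in the $(t+d(x,x'))$-ball about $x'$, and rounding changes a number by less than $1$. So the lemma has the following consequence, which answers \cite[Question 6.2]{GLS}.

\begin{corollary}\label{three}
For every $X_0$, the activity does not depend on $x$. Moreover, $\alpha^{\CCA}=3\alpha^{\GHM}$ and $v_c^{\CCA}=3v_c^{\GHM}$.
\end{corollary}

We next recall how the size of $\Gamma$ is measured. Level $n$ has $A_n$ vertices, of which $A_{n,N}$ have a descendant at level $N$. For $r>1$ put
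\[
\ent(\Gamma)=\limsup_{n\to\infty}\frac{\log A_n}{n},\qquad
\ent_r(\Gamma)=\limsup_{n\to\infty}\frac{\log A_{n,\lfloor rn\rfloor}}{n},\qquad
\rent(\Gamma)=\lim_{r\searrow1}\ent_r(\Gamma).
\]
Since $\ent_r$ is nonincreasing in $r$, the limit exists, and $0\le\ent_r\le\rent\le\ent\le\infty$. A \emph{cutset} is a finite set $\Pi\subset V\setminus\{o\}$ that meets every infinite path from $o$ and in which no vertex is an ancestor of another. The \emph{branching number} $\br(\Gamma)$ \cite{Lyons90} is the infimum of those $\lambda>0$ for which $\inf_\Pi\sum_{\tau\in\Pi}\lambda^{-|\tau|}=0$.

Finally, fix color densities $p_0,p_1,p_2>0$ with sum $1$, and let $q=p_0p_1p_2$. For real $\theta$, let $z(\theta)$ be the unique solution in $[1,\infty)$ of
\begin{equation}\label{cubic}
z^3-z^2=q\,(e^{3\theta}+e^{-3\theta}-2).
\end{equation}
Set $\Lambda(\theta)=\log z(B\theta)$ and $\Lambda^*(u)=\sup_{\theta\ge0}\{\theta u-\Lambda(\theta)\}$.

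\begin{theorem}[{\cite[Theorem 7]{GLS}}]\label{main}
Let the colors $X_0(\sigma)$ be independent with law $(p_0,p_1,p_2)$. For both CCA and GHM, the following hold almost surely.
\begin{enumerate}
\item[(i)] $X_t$ synchronizes weakly exactly when $\rent(\Gamma)=0$.
\item[(ii)] $\alpha=v_c$.
\item[(iii)] $\Lambda^*(v_c)\le\rent(\Gamma)$.
\item[(iv)] Assume $\log\br(\Gamma)=\ent(\Gamma)$. Then $v_c=B$ if $\br(\Gamma)\ge q^{-1/3}$. If $\br(\Gamma)<q^{-1/3}$, then $v_c$ is the unique solution in $[0,B)$ of $\Lambda^*(v_c)=\rent(\Gamma)$. In either case $v_c^{\GHM}=v_c^{\CCA}/3$.
\item[(v)] If $r>1$ and $v_c/(1-r^{-1})<B$, then
\begin{equation}\label{rbound}
\frac{\ent_r(\Gamma)}{r-1}\le\Lambda^*\Big(\frac{v_c}{1-r^{-1}}\Big).
\end{equation}
If $\Gamma$ has no leaves and $\ent(\Gamma)=h\in(0,\infty)$, then $v_c>0$ and
\begin{equation}\label{leafless}
\Lambda(h/v_c)\le h .
\end{equation}
For every $h\in(0,\infty)$, some tree $\Gamma^-$ without leaves has $\ent(\Gamma^-)=h$ and attains equality in \eqref{leafless}. Its cloud speed $v_c^-$ thus satisfies $\Lambda(h/(v_c^--\epsilon))>h$ for $0<\epsilon<v_c^-$.
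\end{enumerate}
\end{theorem}

\begin{remark}
We have made two conventions of \cite{GLS} explicit. The densities must be positive: if a color is absent, then $H$ is bounded and $\alpha=0$ on every tree. Also, \eqref{leafless} has content only for $0<h<\infty$. For $h=0$ the quotient is $0/0$, and for $h=\infty$ the right side is infinite.
\end{remark}

Section \ref{sec:height} proves Lemma \ref{key}. Section \ref{sec:ray} describes the tilted law on one ray, and Section \ref{sec:trees} proves Theorem \ref{main}.

\section{A common height function for 3-color GHM and CCA}\label{sec:height}

\begin{proof}[Proof of Lemma \ref{key}]
Let $H_t(x)$ be $H(x)$ plus the number of advances of $x$ before time $t$, so that $H_t\equiv X_t$ modulo $3$. By induction, $H_t$ is a height function for $X_t$. Indeed, a gap of $2$ could open across an edge $xy$ only if $H_t(y)=H_t(x)+1$ and $x$ failed to advance, and both rules forbid this.

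Put $R_t=\lceil BH_t\rceil$. For an integer $k$, the difference $\lceil B(k+1)\rceil-\lceil Bk\rceil$ is $1$ if $B=1$ or $3\mid k$, and is $0$ otherwise. Applying this once in time and once across an edge $xy$ gives
\[
R_{t+1}(x)-R_t(x)=\one(x\text{ is excited at time }t),\qquad
R_t(y)-R_t(x)=g(X_t(x),X_t(y)).
\]
Summing these identities gives $\nbe_t(x)=R_t(x)-R_0(x)$ and $S_\sigma=R_0(\sigma)-R_0(o)$. Together with \eqref{excited}, they also show that $R_{t+1}(x)=\max_{d(x,y)\le1}R_t(y)$. Hence $R_t(x)=\max_{d(x,y)\le t}R_0(y)$.
\end{proof}

By definition, $\Lambda_{\GHM}(\theta)=\Lambda_{\CCA}(\theta/3)$ and $\Lambda^*_{\GHM}(u)=\Lambda^*_{\CCA}(3u)$. Corollary \ref{three} therefore turns each assertion of Theorem \ref{main} for GHM into the same assertion for CCA. \emph{In the next two sections we consider only CCA}, so $B=1$.

\section{On a single ray}\label{sec:ray}

Markov's inequality and the Borel--Cantelli lemma show that any positive random variables $Y_n$ satisfy
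\begin{equation}\label{BC}
\limsup_n\frac1n\log Y_n\le\limsup_n\frac1n\log\EE Y_n\qquad\text{a.s.}
\end{equation}

Let $\xi_0,\xi_1,\dots$ be independent colors with law $(p_0,p_1,p_2)$, and put $s_k=\sum_{j=1}^k g(\xi_{j-1},\xi_j)$. Fix a real $\theta$. The positive $3\times3$ matrix $M(i,j)=p_je^{\theta g(i,j)}$ has trace $1$, vanishing principal $2\times2$ minors, and determinant $q(e^{3\theta}+e^{-3\theta}-2)$. So its characteristic equation is \eqref{cubic}, and its largest real eigenvalue is $e^{\Lambda(\theta)}$. By Perron's theorem, $Mf=e^{\Lambda(\theta)}f$ for some positive vector $f$. This says that
\[
\ell_k=e^{\theta s_k-k\Lambda(\theta)}\,\frac{f(\xi_k)}{f(\xi_0)}
\]
is a martingale in the filtration of $(\xi_k)$, with $\ell_0=1$. Let $\QQ_\theta$ be the law of the Markov chain with initial law $(p_0,p_1,p_2)$ and transition probabilities $e^{-\Lambda(\theta)}M(i,j)f(j)/f(i)$. On $(\xi_0,\dots,\xi_k)$ it has density $\ell_k$ with respect to $\PP$, and $\QQ_0=\PP$.

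\begin{proposition}\label{ray}
\leavevmode
\begin{enumerate}
\item[(a)] $C_\theta^{-1}e^{k\Lambda(\theta)}\le\EE e^{\theta s_k}\le C_\theta e^{k\Lambda(\theta)}$, with $C_\theta$ independent of $k$.
\item[(b)] $\Lambda$ is smooth, $\Lambda(0)=\Lambda'(0)=0$, and $\Lambda(\theta)\to\infty$ as $\theta\to\infty$. The derivative $\Lambda'$ maps $(0,\infty)$ onto $(0,1)$. If $\theta>0$ and $u=\Lambda'(\theta)$, then $\Lambda^*(u)=\theta u-\Lambda(\theta)$.
\item[(c)] On $[0,1]$, $\Lambda^*$ increases strictly and continuously from $0$ to $-\frac13\log q$.
\item[(d)] $s_k/k\to\Lambda'(\theta)$ almost surely under $\QQ_\theta$. In particular, $s_k/k\to0$ almost surely under $\PP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from $\EE\ell_k=1$, with $C_\theta=\max f/\min f$. It shows that $\Lambda$ is a limit of the convex functions $k^{-1}\log\EE e^{\theta s_k}$, so $\Lambda$ is convex.

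By \eqref{cubic}, $\Lambda$ is smooth and even, $\Lambda(0)=0$, and $\Lambda'>0$ on $(0,\infty)$. Since $z^2\ge1>2q$, we have $z^3>qe^{3\theta}$, and the ratio of the two sides tends to $1$ as $\theta\to\infty$. Thus the concave function $\theta-\Lambda(\theta)$ stays strictly below its limit $-\frac13\log q$, so its derivative is positive and tends to $0$. With convexity, this gives (b) and the value of $\Lambda^*(1)$.

As a supremum of affine functions, $\Lambda^*$ is convex and lower semicontinuous. It vanishes at $0$, is finite at $1$, and is positive on $(0,1]$ because $\Lambda'(0)=0$. This gives (c).

For real $\delta$, part (a) bounds the $\QQ_\theta$-mean of $e^{\delta s_k}$ by a constant times $e^{k(\Lambda(\theta+\delta)-\Lambda(\theta))}$. By \eqref{BC}, $\limsup_k\delta s_k/k\le\Lambda(\theta+\delta)-\Lambda(\theta)$ almost surely under $\QQ_\theta$. Divide by $|\delta|$ and let $\delta\to0$ from each side to get (d).
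\end{proof}

\section{On infinite trees}\label{sec:trees}

Recoloring one vertex changes each $S_\sigma$ by at most $4$. By the zero-one law, $v_c$ is therefore almost surely a constant, which we also denote by $v_c$. Clearly $v_c\le1$. Since $\Gamma$ contains an infinite ray, Proposition \ref{ray}(d) gives $v_c\ge0$.

The next proposition supplies every other lower bound that we need. For a set $T$ of vertices, let $T_\tau$ be the set of descendants of $\tau$ in $T$.

\begin{proposition}\label{lower}
Let $u\in(0,1)$, $\lambda>e^{\Lambda^*(u)}$, $a\in[0,1)$ and $c>0$. Suppose that, along a sequence of integer pairs $0\le m<n$ with $n\to\infty$ and $m/n\to a$, there are sets $T$ of vertices at level $n$ such that
\begin{equation}\label{spread}
|T|\ge c\lambda^{n-m},\qquad\text{and}\qquad |T_\tau|\le\lambda^{n-|\tau|}\quad\text{whenever } m<|\tau|\le n .
\end{equation}
Then $v_c\ge(1-a)u$.
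\end{proposition}

\begin{proof}
Fix $v<(1-a)u$ and $\mu\in(e^{\Lambda^*(u)},\lambda)$, and take $\theta>0$ with $\Lambda'(\theta)=u$. By Proposition \ref{ray}, $k^{-1}\log\ell_k\to\Lambda^*(u)$ almost surely under $\QQ_\theta$. So there is a constant $K$ with
\begin{equation}\label{K}
\QQ_\theta(\ell_k\le K\mu^k\text{ for all }k)\ge3/4 .
\end{equation}

Consider one triple $m,n,T$. If $|\tau|\le m$, put $L_\tau=1$. Otherwise let $L_\tau$ be $\ell_{|\tau|-m}$ evaluated on the colors of $\tau_m,\tau_{m+1},\dots,\tau$. Then $L$ is a martingale along each path from the root. Call $\sigma\in T$ \emph{good} if
\[
S_\sigma\ge vn\qquad\text{and}\qquad L_{\sigma_k}\le K\mu^{k-m}\quad\text{for } m<k\le n,
\]
and define
\[
Z=\sum_{\sigma\in T}L_\sigma\one(\sigma\text{ is good}).
\]

Under the probability measure $L_\sigma\,d\PP$, the colors of $\sigma_0,\dots,\sigma_m$ keep their original law, while those of $\sigma_m,\dots,\sigma_n$ follow $\QQ_\theta$. The resulting law of $S_\sigma/n$ depends only on $m$ and $n$. By Proposition \ref{ray}(d), applied to each of the two segments, it concentrates at $(1-a)u$ as $n\to\infty$. With \eqref{K}, this gives $\EE Z\ge|T|/2$ for large $n$.

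Let $\mathcal F_\sigma$ be generated by the colors of $\sigma_0,\dots,\sigma_n$. Suppose that $\sigma_k$ is the last common ancestor of $\sigma$ and $\sigma'\in T$. The colors of $\sigma'_{k+1},\dots,\sigma'_n$ are independent of $\mathcal F_\sigma$, so the martingale property gives $\EE[L_{\sigma'}\mid\mathcal F_\sigma]=L_{\sigma_k}$. This equals $1$ when $k\le m$. Hence, on the $\mathcal F_\sigma$-measurable event that $\sigma$ is good, \eqref{spread} yields
\[
\EE[Z\mid\mathcal F_\sigma]\le|T|+\sum_{k=m+1}^n\lambda^{n-k}K\mu^{k-m}\le C|T|,
\qquad C=1+\frac{K\mu}{c(\lambda-\mu)} .
\]
Therefore, for large $n$,
\[
\EE Z^2=\sum_{\sigma\in T}\EE\big[L_\sigma\one(\sigma\text{ is good})\,\EE[Z\mid\mathcal F_\sigma]\big]\le C|T|\,\EE Z\le2C(\EE Z)^2 .
\]
By the Cauchy--Schwarz inequality, $\PP(\max_{|\sigma|=n}S_\sigma\ge vn)\ge\PP(Z>0)\ge1/(2C)$. So with probability at least $1/(2C)$, we have $\max_{|\sigma|=n}S_\sigma\ge vn$ for infinitely many $n$. Since $v_c$ is constant, $v_c\ge v$.
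\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(ii)} Lemma \ref{key} gives $\nbe_t(o)=\max_{|\sigma|\le t}S_\sigma$, so $\alpha\ge v_c$. If $v>v_c$, then $S_\sigma\le v|\sigma|$ for all but finitely many $\sigma$. As $v>0$, this gives $\nbe_t(o)\le vt+O(1)$, and so $\alpha\le v$.

\medskip\noindent
\textbf{(iii)} Assume $\rent(\Gamma)<\infty$, and fix $\theta>0$ and $r>1$. Let $U_n$ be the set of vertices counted by $A_{n,\lfloor rn\rfloor}$. Applying \eqref{BC} and Proposition \ref{ray}(a) to $Y_n=\sum_{\sigma\in U_n}e^{\theta S_\sigma}$, we get
\[
\theta\limsup_n\frac1n\max_{\sigma\in U_n}S_\sigma\le\rent(\Gamma)+\Lambda(\theta).
\]
Each vertex at level $N$ has an ancestor in $U_{\lfloor N/r\rfloor}$, and the increments are at most $1$. Hence
\[
v_c\le\frac{\rent(\Gamma)+\Lambda(\theta)}{r\theta}+1-\frac1r .
\]
Letting $r\searrow1$ gives $\theta v_c-\Lambda(\theta)\le\rent(\Gamma)$. Now take the supremum over $\theta$.

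\medskip\noindent
\textbf{(iv)} We first show that on any tree, for $u\in(0,1)$,
\begin{equation}\label{brbound}
\Lambda^*(u)<\log\br(\Gamma)\quad\Longrightarrow\quad v_c\ge u .
\end{equation}
Choose $\lambda\in(e^{\Lambda^*(u)},\br(\Gamma))$, so that $\lambda>1$ and $c=\frac12\inf_\Pi\sum_{\tau\in\Pi}\lambda^{-|\tau|}>0$. We find $T$ by the saturation argument behind Frostman's lemma. For $n\ge1$, take a maximal subset $T$ of level $n$ subject to $|T_\tau|\le\lfloor\lambda^{n-|\tau|}\rfloor$ for $0<|\tau|\le n$. Call such a $\tau$ \emph{full} if equality holds. Members of $T$ are full, and by maximality every other vertex at level $n$ has a full ancestor. So the full vertices with no other full ancestor form a cutset $\Pi$, and
\[
|T|=\sum_{\tau\in\Pi}\lfloor\lambda^{n-|\tau|}\rfloor\ge\frac12\sum_{\tau\in\Pi}\lambda^{n-|\tau|}\ge c\lambda^n .
\]
Proposition \ref{lower} with $m=0$ gives \eqref{brbound}.

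We conclude with Proposition \ref{ray}(c). If $\br(\Gamma)\ge q^{-1/3}$, then \eqref{brbound} applies to every $u\in(0,1)$, so $v_c=1$. Otherwise $\log\br(\Gamma)=\ent(\Gamma)=\Lambda^*(w)$ for a unique $w\in[0,1)$, and \eqref{brbound} gives $v_c\ge w$. By (iii),
\[
\ent(\Gamma)=\Lambda^*(w)\le\Lambda^*(v_c)\le\rent(\Gamma)\le\ent(\Gamma).
\]
So equality holds throughout, and $v_c=w$. The factor of three is in Corollary \ref{three}.

\medskip\noindent
\textbf{(v)} We first show that, for $u\in(0,1)$ and $r>1$,
\begin{equation}\label{hrbound}
(r-1)\Lambda^*(u)<\ent_r(\Gamma)\quad\Longrightarrow\quad v_c\ge(1-r^{-1})u .
\end{equation}
Choose $\lambda$ with $\Lambda^*(u)<\log\lambda<\ent_r(\Gamma)/(r-1)$, and put $n=\lfloor rm\rfloor$. Then $A_{m,n}\ge\lambda^{n-m}$ for infinitely many $m$. Form $T$ by taking one descendant at level $n$ of each vertex counted by $A_{m,n}$. Since $|T_\tau|\le1$ for $|\tau|>m$, Proposition \ref{lower} with $a=1/r$ and $c=1$ gives \eqref{hrbound}. Its contrapositive, with $u\searrow v_c/(1-r^{-1})$, gives \eqref{rbound}.

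Now fix $h\in(0,\infty)$. Take $\theta>0$ with $\Lambda(\theta)=h$, and let $u=\Lambda'(\theta)$, so that $\Lambda^*(u)=\theta u-h>0$. If $\Gamma$ has no leaves and $\ent(\Gamma)=h$, then $\ent_r(\Gamma)=h$ for all $r$. The hypothesis of \eqref{hrbound} then reads $(1-r^{-1})u<h/\theta$. As $h/\theta<u$, we can let the left side increase to $h/\theta$. Thus $v_c\ge h/\theta$, which is \eqref{leafless}.

To construct $\Gamma^-$, start from a ray $o=\rho_0,\rho_1,\dots$ and attach $\lfloor e^{hm}\rfloor$ new infinite rays at each $\rho_m$. There are no leaves, and $A_n=1+\sum_{m<n}\lfloor e^{hm}\rfloor$, so $\ent(\Gamma^-)=h$. Let $\sigma^*$ be the last ancestor of $\sigma$ on the original ray. By Proposition \ref{ray}(a),
\[
\EE\sum_{|\sigma|=n}e^{\theta(S_\sigma-S_{\sigma^*})}\le1+C_\theta\sum_{m<n}e^{hm}e^{(n-m)\Lambda(\theta)}=1+C_\theta\,ne^{hn}.
\]
By Proposition \ref{ray}(d), $\max_{m\le n}|S_{\rho_m}|=o(n)$ almost surely. So \eqref{BC} gives $v_c^-\le h/\theta$, and equality holds in \eqref{leafless}. The last assertion follows because $\Lambda$ is strictly increasing on $[0,\infty)$.

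\medskip\noindent
\textbf{(i)} If $\rent(\Gamma)=0$, then $v_c=0$ by (iii) and Proposition \ref{ray}(c). Otherwise $\ent_r(\Gamma)>0$ for some $r>1$, and \eqref{hrbound} with small $u$ gives $v_c>0$. By (ii), $\alpha=v_c$, which completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{Graphs with cycles}

The factor of three is not special to trees. Pull a coloring of a connected graph back to the universal covering tree. The covering map is a bijection on the neighbors of each vertex, so the pullback commutes with both dynamics. Lemma \ref{key} then gives
\[
\big|\nbe_t^{\CCA}(x)-3\,\nbe_t^{\GHM}(x)\big|\le2
\]
for every connected graph, every common initial coloring, and all $x$ and $t$.

\subsection{Irregular trees}

The proof of Theorem \ref{main}(iv) works equally well under the hypothesis $\log\br(\Gamma)=\rent(\Gamma)$. When $\log\br(\Gamma)<\rent(\Gamma)$, the upper and lower bounds need not meet. The problem of finding $v_c$ on every tree, raised in \cite[Section 6.2]{GLS}, is not addressed here.

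\end{document}
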